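# How the transfer of mobility between coupled elementary units determines structural relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the coupled landscape model of Rehwald and Heuer, a glass former is a lattice of trap-like units, and every relaxation event redraws the rate of each adjacent unit with probability $q$. Its structural relaxation time $\tau_\alpha$ has been known from simulations and a mean-field approximation. We derive a formula that gives $\tau_\alpha$ up to a factor depending only on the dimension $d$, for every rate distribution, coupling strength and system size. For a Gaussian landscape it yields the exact low-temperature Stokes-Einstein exponent, also for temperature-dependent coupling. With the landscape parameter of the Lennard-Jones mixture, fixed $q$ and $d\ge2$, the exponent is $1/7$, whereas mean-field theory gives $1/13$. For fixed $q$ and $d\ge3$ we also obtain the exact prefactor, which does not depend on $q$, and show that the relaxation becomes exponential.

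## I. Introduction

Small samples of a supercooled liquid behave much like trap models [1]. On going to large samples the diffusivity $D$ hardly changes, but $\tau_\alpha$ drops considerably [2]. Rehwald and Heuer [3] accounted for this with the coupled landscape model (CLM). From simulations of a $3^3$ lattice they obtained the empirical law $\tau_\alpha(q)=\tau_\alpha(0)/(1+c\sqrt q)$. They also found a fractional Stokes-Einstein relation $D\tau_\alpha\sim\tau_\alpha^\xi$, with $\xi\approx0.175$ at strong coupling and little dependence on $q$.

Analytical work on coupled traps has relied on approximations. Rehwald, Rubner and Heuer [2] used a mean-field expansion linear in $q$. Scalliet *et al.* [4] gave an approximate solution of a related model in which every trap perturbs all others. Tahaei *et al.* [5] developed a scaling theory for elastically coupled units.

Rigorous results exist for models with two-state units. For the one-spin facilitated Fredrickson-Andersen (FA) model, Cancrini *et al.* [6] and Shapira [7] determined the persistence time up to constants. Hartarsky *et al.* [8] treated a related process by means of effective resistances. We take the variational approach, the resistance estimates and the spatial profiles of our trial functions from this line of work. The CLM poses an additional problem. Its rates form a continuum, so neither the mobile regions nor their hopping rate are given in advance.

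Section II describes a single unit and Sec. III the coupled system. Section IV states and discusses the results, which are proved in the appendices.

## II. The minimum system

An elementary unit has an escape rate $\Gamma>0$ with equilibrium distribution $p(\Gamma)$. We assume only that $\langle\Gamma\rangle$ and $\langle1/\Gamma\rangle$ are finite. At rate $\Gamma$ the unit performs an *active* process and draws a new rate from $\Gamma p(\Gamma)/\langle\Gamma\rangle$. This is the only memoryless rule that preserves $p$.

Let $S_0(t)$ be the equilibrium probability that the unit performs no active process up to time $t$. As in Ref. [3], $\tau_\alpha=\int_0^\infty S_0(t)\,dt$, and $D$ is proportional to the mean rate of active processes. We set $D=\langle\Gamma\rangle$.

It is convenient to write $\Gamma=\gamma(u)$, where the *label* $u$ is uniform on $(0,1)$ and $\gamma$ is non-increasing. Thus $u$ is the fraction of states that are faster.

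The main example is the Gaussian landscape of Ref. [3]. As in the analytical part of that work, the low-energy cutoff and the high-energy crossover are omitted. Then $\ln\Gamma$ is Gaussian, with standard deviation and mean

$$s=\lambda\sigma(\beta+\kappa k_{\rm entro}),\qquad\langle\ln\Gamma\rangle=-s^2/\lambda+O(s).\tag{1}$$

Here $\sigma$ is the width of the density of states, $\kappa k_{\rm entro}$ is a constant and $0<\lambda\le1$. The Lennard-Jones mixture has $\lambda=1/2$. Low temperature means $s\to\infty$. An isolated unit has $D\tau_\alpha=\langle\Gamma\rangle\langle1/\Gamma\rangle=e^{s^2}$.

## III. The macroscopic system

### A. General

The units occupy a periodic $d$-dimensional cubic lattice with side $L\ge3$, volume $M=L^d$ and coordination number $z=2d$. We use the Boltzmann coupling of Ref. [3]. After an active process at $x$, each neighbor $y\sim x$ independently performs a *passive* process with probability $q\in(0,1]$, in which it draws a new uniform label. We write

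$$r=q\langle\Gamma\rangle,\qquad W=\sum_x\Gamma_x .$$

Independent uniform labels satisfy detailed balance, so $D$ depends on neither $q$ nor $L$. From now on $S_0$ and $\tau_\alpha$ refer to the unit at the origin.

The notation $A\lesssim B$ means $A\le C_dB$ with a constant depending only on $d$, and $A\asymp B$ means $A\lesssim B\lesssim A$. In the *macroscopic limit*, $L\to\infty$ is taken first. Our statements then hold for both the upper and the lower limit in $L$.

### B. Physical picture

The following picture motivates the result but is not used in its proof. A unit that has just relaxed tends to be fast and to relax again. A neighbor that it has mobilized is therefore likely to be reset before it can move. Mobility is handed over only if the neighbor outruns the active unit.

This gives two bottlenecks in series. Passive processes supply labels in $du$ at a rate $r\,du$. Two adjacent units with labels of order $u$ compete at a rate of order $u\gamma(u)\,du$. The resulting transfer rate per bond is

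$$K=\int_0^1\min\{r,\;u\gamma(u)\}\,du.\tag{2}$$

Repeated transfers make a mobile region diffuse, as in defect diffusion models [9].

### C. Variational form of the coupled landscape model

Let $f$ be a bounded function of the labels and $\|f\|^2=\langle f^2\rangle$. Let $P_x$ denote the average over $u_x$. Define

$$F_x=\frac{P_x(\Gamma_xf)}{\langle\Gamma\rangle}\quad(x\ne0),\qquad F_0=0,\qquad Q_x=\prod_{y\sim x}(1-q+qP_y),$$

$$\mathcal E_x(f)=\langle\Gamma_x(f-F_x)^2\rangle+\langle\Gamma\rangle\langle F_x(1-Q_x)F_x\rangle,\qquad\mathcal E=\sum_x\mathcal E_x.\tag{3}$$

The $P_y$ are commuting projections, so both terms are non-negative. The Laplace transform of $S_0$ is

$$\hat S(\omega)=\sup_f\frac{\langle f\rangle^2}{\omega\|f\|^2+\mathcal E(f)},\qquad\tau_\alpha=\hat S(0).\tag{4}$$

To see this, take $\omega>0$ and let $h\le1/\omega$ be the Laplace transform of the persistence probability for given initial labels. Conditioning on the first event gives $(\omega+W)h-\sum_{x\ne0}\Gamma_xQ_xF_x[h]=1$. Multiplying by $f$ and averaging gives $\langle f\rangle=\omega\langle fh\rangle+\mathcal E(f,h)$, where $\mathcal E(f,h)$ is the bilinear form belonging to Eq. (3). The Cauchy-Schwarz inequality yields Eq. (4), with equality at $f=h$. The case $\omega=0$ follows by monotone convergence.

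Since $1-Q_x$ increases with $q$, $\tau_\alpha$ is non-increasing in $q$. Moreover, $f=1/(\Gamma_0+zr)$ has $\mathcal E(f)=\langle f\rangle-zr\langle f\rangle^2$, so

$$\tau_\alpha\ge\tau_{\rm MF}=\frac{\langle1/(\Gamma+zr)\rangle}{\langle\Gamma/(\Gamma+zr)\rangle}\ge\Big\langle\frac1{\Gamma+zr}\Big\rangle.\tag{5}$$

Here $\tau_{\rm MF}$ is the mean-field relaxation time, for which passive processes arrive as a Poisson process of rate $zr$.

## IV. Results

### A. $\alpha$-Relaxation

Let $J(c)=\int_c^1\gamma(u)\,du$, and let $\ell$ be the largest integer in $[1,L]$ with

$$\ell^2J(\ell^{-d})\le K.\tag{6}$$

Put $K_*=K/R_d(\ell)$, where $R_1(\ell)=\ell$, $R_2(\ell)=1+\ln\ell$, and $R_d=1$ for $d\ge3$. Our main result is that, for all $p$, $q$, $L$ and $d$,

$$\boxed{\;\tau_\alpha\asymp\Big\langle\frac1{\Gamma+K_*}\Big\rangle+\Big\langle\frac1{\Gamma_1+\dots+\Gamma_M}\Big\rangle\;}\tag{7}$$

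where the rates are independent with distribution $p$. The upper bound is proved in Appendix A and the lower bound in Appendix B.

The constants do not depend on $p$. Equation (7) therefore holds uniformly in temperature, and also for landscapes with a cutoff or a crossover. For $d\ge3$ one simply has $K_*=K$. The system size then enters only through the second term, which is the mean time until the first event anywhere in the sample. This term is at most $\langle1/\Gamma\rangle/M$.

### B. The Gaussian landscape

Write $A\doteq e^{as^2}$ if $s^{-2}\ln A\to a$ as $s\to\infty$. We allow a temperature-dependent coupling $q\doteq e^{-\nu s^2}$, so that fixed $q$ has $\nu=0$. In the macroscopic limit and for $d\ge2$, Eq. (7) gives (Appendix C)

$$D\tau_\alpha\doteq e^{\theta s^2},\qquad\theta=\begin{cases}1/4,&0\le\nu\le1/8,\\ 1/2-\sqrt{2\nu}+2\nu,&1/8\le\nu\le1/2,\\ 1-\tfrac12(3/2-\nu)^2,&1/2\le\nu\le3/2,\\ 1,&\nu\ge3/2.\end{cases}\tag{8}$$

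For $d=1$, $\theta$ is replaced by $3/2-\sqrt{2-2\theta}$ when $\nu\le1/2$, and is otherwise unchanged.

By Eq. (1), $\ln\tau_\alpha\simeq(1/\lambda-1/2+\theta)s^2$. The Stokes-Einstein exponent is thus

$$\xi=\lim_{s\to\infty}\frac{\ln D\tau_\alpha}{\ln\tau_\alpha}=\frac{2\lambda\theta}{2-\lambda+2\lambda\theta}.\tag{9}$$

For fixed $q$ and $d\ge2$ this is $\xi=\lambda/(4-\lambda)$. For $\lambda=1/2$ the values are:

| Case | $\theta$ | $\xi$ |
|---|---|---|
| No coupling [3] | $1$ | $2/5$ |
| $q\propto\langle\Gamma\rangle^{1/2}$ as proposed in [3], so $\nu=3/4$ | $23/32$ | $23/71$ |
| Fixed $q$, $d=1$ | $3/2-\sqrt{3/2}$ | $0.155\ldots$ |
| Fixed $q$, $d\ge2$ | $1/4$ | $1/7$ |
| Fixed $q$, mean field | $1/8$ | $1/13$ |

The finite-size effect follows in the same way. For fixed $q$, $d\ge2$ and $M\doteq e^{ms^2}$ with $m>0$,

$$\theta=\max\{1/4,\;1/2-\sqrt{2m}\}.\tag{10}$$

Macroscopic behavior therefore sets in at $M\doteq e^{s^2/32}$. On a lattice of fixed size, $\theta=1/2+1/(2M)$.

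For fixed $q$ and $d\ge3$ the constant in Eq. (7) can be determined as well (Appendix D). In the macroscopic limit, as $s\to\infty$,

$$\boxed{\;D\tau_\alpha=[1+o(1)]\,\frac{2\mathcal G_d}{\sqrt\pi}\,s\,e^{s^2/4},\qquad S_0(t\tau_\alpha)\to e^{-t}\;}\tag{11}$$

where

$$\mathcal G_d=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\frac1{2\sum_i(1-\cos k_i)} .$$

Watson's value $\mathcal G_3=0.25273\ldots$ [10] gives $D\tau_\alpha\simeq0.285\,s\,e^{s^2/4}$ in three dimensions.

### C. Discussion

Equation (8) proves that the limiting exponent is the same for all fixed $q>0$, as the data of Ref. [3] suggested. By Eq. (11), even the $q$ dependence of the prefactor eventually disappears. The value $0.175$ cannot be the limiting exponent of the Gaussian model. The macroscopic value is $1/7$, while a $3^3$ lattice ultimately crosses over to $\theta=14/27$. We do not claim that these limits are reached at the temperatures simulated in Ref. [3].

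The square-root law cannot persist as $q\to0$. Equation (5) gives

$$0\le\tau_\alpha(0)-\tau_\alpha(q)\le zq\langle\Gamma\rangle\langle\Gamma^{-2}\rangle,$$

so for a Gaussian landscape the initial reduction is at most linear. At low temperature the logarithmic slope in $q$ is given by $d\theta/d\nu$, which rises from $0$ to $1$ and returns to $0$. Its average over $0\le\nu\le3/2$ is exactly $1/2$, which may explain why the square root is a good fit.

Mean-field theory underestimates $\tau_\alpha$ at fixed $q$ by a factor $\doteq e^{s^2/8}$ in every dimension $d\ge2$. It misses the fact that passive processes arrive in bursts. The CLM also differs from the FA model, which has no fractional Stokes-Einstein relation for $d\ge2$ [11].

### D. Conclusion

The relaxation time of the CLM follows, up to a constant factor, from the rate distribution of a single unit and the coupling $q$. For a Gaussian landscape the decoupling of $D$ and $\tau_\alpha$ grows without bound on cooling. At fixed $q$ in three dimensions the relaxation nevertheless becomes exponential. A macroscopic Gaussian CLM can therefore retain stretched relaxation at arbitrarily low temperature only if $q$ depends on temperature. These results concern the Boltzmann coupling. Couplings that change the energy in small steps [3,4] remain open.

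## Appendix A: Upper bound in Eq. (7)

**One bond.** For $y\sim x$ one has $1-Q_x\ge q(1-P_y)$, and hence

$$\mathcal E_x\ge\langle\Gamma_x(f-F_x)^2\rangle+r\|(1-P_y)F_x\|^2.\tag{A1}$$

Let $U=\max(u_x,u_y)$. Define $j(u_x,u_y)=\min\{r/U,\gamma(U)\}$ if $\min(u_x,u_y)\ge U/2$, and $j=0$ otherwise. Then

$$j\le\min(\Gamma_x,\Gamma_y),\qquad P_xj,\;P_yj\le(\tfrac12+\ln2)\,r\le2r,\qquad\langle j\rangle=K.$$

The functions $a=P_yF_x$ and $b=P_xF_y$ depend on neither $u_x$ nor $u_y$, and

$$(a-b)^2\le4\big[(a-F_x)^2+(F_x-f)^2+(f-F_y)^2+(F_y-b)^2\big].$$

Multiply by $j$ and average. The first term on the right does not depend on $u_x$, and the last does not depend on $u_y$. Equation (A1) therefore gives $K\|a-b\|^2\le8(\mathcal E_x+\mathcal E_y)$. Since $K\le r$, a second use of Eq. (A1) gives

$$K\|F_x-F_y\|^2\le27(\mathcal E_x+\mathcal E_y).$$

Let $|x|$ be the maximum norm on the torus. The effective resistance between $0$ and $x$, with unit resistors on the bonds, is $\lesssim R_d(|x|)$ [12]. Equivalently, every function $g$ with $g_0=0$ obeys $g_x^2\lesssim R_d(|x|)\sum_{\rm bonds}(\nabla g)^2$. Taking $g_x=\|F_x\|$ we obtain

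$$\|F_x\|^2\lesssim R_d(|x|)\,\mathcal E/K.\tag{A2}$$

**One block.** For a set $B$ of sites let $W_B=\sum_{y\in B}\Gamma_y$. For $x\in B$ we claim

$$\|P_x(\Gamma_x/W_B)\|\le\sqrt2/|B|.\tag{A3}$$

Introduce clocks $T_y=\zeta_y/\Gamma_y$, with independent unit exponential variables $\zeta_y$. Given the labels, $\Gamma_x/W_B$ is the probability that $T_x$ is the earliest clock in $B$. Let $V_y$ be the distribution function of the clocks evaluated at $T_y$. The $V_y$ are independent and uniform, and $P_x(\Gamma_x/W_B)$ is the conditional mean of $\min_{y\in B\setminus x}V_y$ given the labels. This minimum has second moment $2/[|B|(|B|+1)]$. Jensen's inequality gives Eq. (A3).

**Decomposition into blocks.** Put $n=(\ell+1)^d$. List the sites $x\ne0$ by increasing $|x|$ and cut the list into consecutive blocks $B_1,B_2,\dots$ with $n\le|B_i|<2n$. If $M-1<n$, use a single block. For $x\in B_i$ we have $|x|\lesssim i\ell$, so Eq. (A2) gives $\|F_x\|^2\lesssim i\,\mathcal E/K_*$.

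Call a block *good* if $W_B\ge K_*/4$. If there are at least two blocks, then $\ell<L$, and the maximality of $\ell$ in Eq. (6) implies

$$nJ(1/n)>(\ell+1)^{d-2}K\ge K_*/2.$$

The sum of $\min\{\Gamma_y,\gamma(1/n)\}$ over $n$ sites has mean $\mu=\gamma(1/n)+nJ(1/n)$. Its variance is at most $\gamma(1/n)\mu\le\mu^2$. By the Paley-Zygmund inequality it exceeds $\mu/2$ with probability at least $1/8$. Each block is thus good with probability at least $1/8$.

If $B$ is the first good block, set $w_x=\Gamma_x/W_B$ on $B$ and $w_x=0$ elsewhere. If no block is good, set $w_x=\Gamma_x/W$ for all $x$. In either case

$$\sum_xw_x=1,\qquad\sum_x\frac{w_x^2}{\Gamma_x}\le\frac4{K_*}+\frac1W .$$

For $x\in B_i$ we also have $w_x\le\mathbf 1(\text{none of }B_1,\dots,B_{i-1}\text{ is good})\,\Gamma_x/W_{B_i}$.

With $\chi=\mathbf 1(\Gamma_0<K_*)$, write

$$\langle f\rangle=\langle(1-\chi)f\rangle+\sum_x\langle\chi w_x(f-F_x)\rangle+\sum_{x\ne0}\langle\chi w_xF_x\rangle.$$

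By Cauchy-Schwarz, the square of the first term is at most $\langle(1-\chi)/\Gamma_0\rangle\,\mathcal E_0$. The square of the second is at most $(4\langle\chi\rangle/K_*+\langle1/W\rangle)\,\mathcal E$. In the third, $F_x$ does not depend on $u_x$. Equation (A3) and the independence of the blocks bound its modulus by

$$\sum_i\sqrt{2\langle\chi\rangle}\,(7/8)^{(i-1)/2}\max_{x\in B_i}\|F_x\|\lesssim\sqrt{\langle\chi\rangle\,\mathcal E/K_*}\,.$$

Finally, $(1-\chi)/\Gamma_0+\chi/K_*\le2/(\Gamma_0+K_*)$. Equation (4) now gives the upper bound.

## Appendix B: Lower bound in Eq. (7)

The origin cannot relax before the first event in the sample, so $\tau_\alpha\ge\langle1/W\rangle$. For the other term we need a definition of mobile regions that is unaffected by most events.

**A threshold.** Let $\delta=\sup\{u:u\gamma(u)>r\}$, with $\delta=0$ if the set is empty. For $u>\delta$ the integrand of Eq. (2) equals $u\gamma(u)$. For $u<\delta$ the monotonicity of $\gamma$ gives $\gamma(u)\ge r/\delta$, so the integrand is at least $ru/\delta$. Hence

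$$r\delta+\int_\delta^1u\gamma(u)\,du\le2K.\tag{B1}$$

**The trial function.** Fix $c\le c_0=1/(2z)$ and put $\delta'=\min(\delta,c)$. Call a site *marked* if $u_x<c$. We build a set $I$ by a variant of random sequential adsorption [13]. First accept all sites with $u_x<\delta'$. Then inspect the other marked sites in order of increasing label, and accept each one that has no accepted neighbor.

For a profile $0\le v_x\le1$ with $v_0=1$, set

$$f=1-\max_{x\in I}v_x,\tag{B2}$$

with $f=1$ if $I$ is empty. We will show that

$$\langle f\rangle\ge1-c\sum_xv_x,\qquad\mathcal E(f)\lesssim K\sum_{\rm bonds}(\nabla v)^2+J(c)\sum_xv_x^2.\tag{B3}$$

The first inequality holds because only marked sites are accepted.

For $x\ne0$, $\mathcal E_x$ is half the equilibrium rate of active processes at $x$, weighted by the squared change of $f$. Call $x$ *secure* if $u_x<\delta'$, or if $x$ is marked and has a smaller label than all its neighbors. A secure site is accepted. Its neighbors with labels at least $\delta'$ are not accepted and have no influence on other sites.

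Consequently $I$ does not change if $x$ is secure before and after the event and no redrawn neighbor has an old or new label below $\delta'$. The remaining events are of two types.

- (a) The site $x$ is unmarked before or after the event. The rate of these events is at most $2J(c)$.
- (b) The site $x$ is marked both times, but it is insecure at least once, or a redrawn neighbor has an old or new label below $\delta'$. By Eq. (B1), the rate is at most $2z\int_{\delta'}^cu\gamma(u)\,du+2zr\delta'\le4zK$.

Let $N_x$ consist of $x$ and its neighbors. Let $C_x$ be $N_x$ together with all sites joined to it by paths of marked sites outside $N_x$. The set $C_x$ depends only on labels outside $N_x$, so it is independent of (a) and (b). Counting paths gives, in graph distance,

$$\Pr(C_x\text{ reaches distance }n+1\text{ from }x)\le z(zc)^n\le z2^{-n}.\tag{B4}$$

No marked site outside $C_x$ is adjacent to $C_x$, so $I$ can change only inside $C_x$. In case (a), $f$ changes by at most $\max_{C_x}v$. In case (b), $I$ meets $N_x$ both before and after the event, so $f$ changes by at most $\max_{C_x}v-\min_{C_x}v$.

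Suppose $C_x$ has radius $n$. The squares of these two bounds are then at most $\sum v_y^2$ and $2n\sum(\nabla v)^2$, with sums over the ball of radius $n$ around $x$. Each site or bond lies in at most $(2n+1)^d$ such balls. Summing over $x$ and $n$ with Eq. (B4) bounds $\sum_{x\ne0}\mathcal E_x$ as in Eq. (B3).

It remains to consider $\mathcal E_0=\langle\Gamma_0f^2\rangle$. A secure origin has $f=0$. An unmarked origin contributes at most $J(c)$. A marked but insecure origin has weight at most $2zK$, and there $f\le\max_{y\sim0}(v_0-v_y)$. This proves Eq. (B3).

**Choice of the profile.** We first show that, in every dimension,

$$\tau_\alpha\gtrsim\langle1/(\Gamma+K)\rangle.\tag{B5}$$

If $\delta>c_0$, then $r\le2K/c_0$ by Eq. (B1), and Eq. (5) suffices. Otherwise $J(c_0)\le K/c_0$. Taking $c=c_0$ and $v$ supported at the origin then gives $\tau_\alpha\gtrsim1/K$.

Equation (B5) settles the cases $d\ge3$ and $\ell<16$, where $K_*\asymp K$. In the remaining cases take $c=\ell^{-d}$ and $\ell'=\lfloor\ell/4\rfloor$. Following Refs. [6,7], use the profiles

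$$v_x=\Big(1-\frac{|x|}{\ell'}\Big)_+\quad(d=1),\qquad v_x=\Big(1-\frac{\ln(1+|x|)}{\ln(1+\ell')}\Big)_+\quad(d=2).$$

They satisfy $c\sum v_x\le1/2$, $\sum(\nabla v)^2\lesssim1/R_d(\ell)$ and $\sum v_x^2\lesssim\ell^2/R_d(\ell)$. Equations (6) and (B3) give $\mathcal E(f)\lesssim K_*$. Thus $\tau_\alpha\gtrsim1/K_*$, which completes the proof of Eq. (7).

## Appendix C: Exponents for the Gaussian landscape

Measure rates in units of their median, so that $\langle\Gamma^t\rangle=e^{t^2s^2/2}$ and $r\doteq e^{(1/2-\nu)s^2}$. Rates $\Gamma\doteq e^{as^2}$ have weight $\doteq e^{-a^2s^2/2}$. For $a>0$ this is also the size of their label. Laplace's method gives $K\doteq e^{bs^2}$ with

$$b=\max_{a\ge0}\Big[\min\Big\{\frac12-\nu,\;a-\frac{a^2}2\Big\}-\frac{a^2}2\Big].$$

For $\nu\le1/8$, $1/8\le\nu\le1/2$ and $\nu\ge1/2$, the maximum lies at $a=1/2$, $a=1-\sqrt{2\nu}$ and $a=0$, respectively. The corresponding values are $b=1/4$, $\sqrt{2\nu}-2\nu$ and $1/2-\nu$.

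The exponent of $\langle1/(\Gamma+K)\rangle$ is $\max_a[-a^2/2-\max(a,b)]$. It equals $-b$ for $b\ge0$, $-b-b^2/2$ for $-1\le b\le0$, and $1/2$ for $b\le-1$. Adding the exponent $1/2$ of $D$ gives Eq. (8), provided $K_*$ has the same exponent as $K$.

Since $J(c)\ge1/4$ for $c\le1/4$, Eq. (6) implies $\ell^2\le\max(16,4K)$. The exponents of $K_*$ and $K$ therefore agree unless $d=1$ and $b>0$. In that case put $\ell\doteq e^{a^2s^2/2}$ with $0<a<1$, so that $J(1/\ell)\doteq e^{(a-a^2/2)s^2}$. Equation (6) is saturated at $a+a^2/2=b$. The exponent of $K_*=K/\ell$ is then $a=\sqrt{1+2b}-1$, which gives the result for $d=1$.

For fixed $q$, the numerator and denominator of $\tau_{\rm MF}$ have exponents $-1/2$ and $-1/8$. Hence $\theta_{\rm MF}=1/8$.

The sum $W$ is the partition function of a random energy model [14]. Let $0<m<1/2$ and $t=\sqrt{2m}$. Jensen's inequality and $\langle W^t\rangle\le M\langle\Gamma^t\rangle$ give

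$$\langle1/W\rangle\ge(M\langle\Gamma^t\rangle)^{-1/t}\doteq e^{-ts^2}.$$

Conversely, for $0<a<t$,

$$\langle1/W\rangle\le e^{-as^2}+\langle1/\Gamma\rangle\Pr(\Gamma<e^{as^2})^{M-1},$$

and the last term is doubly exponentially small in $s^2$. Thus $\langle1/W\rangle\doteq e^{-\sqrt{2m}\,s^2}$. Since $\langle1/W\rangle$ decreases with $M$, Eq. (10) follows for all $m>0$. For fixed $M$, $W$ is comparable to the largest rate, and the exponent of $\langle1/W\rangle$ is $\max_{a\le0}(-a-Ma^2/2)=1/(2M)$.

## Appendix D: Prefactor and shape of the relaxation

We keep the units of Appendix C, with $q$ fixed and $d\ge3$.

**Pair averages.** Define

$$\pi_{xy}=\frac{\Gamma_y}{\Gamma_x+\Gamma_y},\qquad\psi(\Gamma_y)=P_x(\Gamma_x\pi_{xy}),\qquad K_0=\langle\psi\rangle.$$

The variables $\ln(\Gamma_x\Gamma_y)$ and $Y=\ln(\Gamma_x/\Gamma_y)$ are independent Gaussians of variance $2s^2$. Since $\int dY/[2\cosh(Y/2)]=\pi$,

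$$K_0=e^{s^2/4}\Big\langle\frac1{2\cosh(Y/2)}\Big\rangle=[1+o(1)]\,\frac{\sqrt\pi}{2s}\,e^{s^2/4}.\tag{D1}$$

For $0\le t\le1$ one has $\psi(\Gamma)\le\Gamma^{1-t}\langle\Gamma^t\rangle$. The choices $t=1/3$ and $t=2/3$ give

$$\langle\psi^2/\Gamma\rangle\le e^{s^2/6}=o(K_0),\qquad\langle\psi^2\rangle/r\le e^{s^2/6}/q=o(K_0).\tag{D2}$$

By symmetry, $\langle\Gamma_x\pi_{xy}^2\rangle=K_0/2$. For distinct neighbors $y$ and $y'$, $\langle\Gamma_x\pi_{xy}\pi_{xy'}\rangle=\langle\psi^2/\Gamma\rangle$. Hence, uniformly in the real numbers $a_y$,

$$\Big\langle\Gamma_x\Big(\sum_{y\sim x}a_y\pi_{xy}\Big)^2\Big\rangle=[1+o(1)]\,\frac{K_0}2\sum_ya_y^2.\tag{D3}$$

**Upper bound.** Put $\rho_x=MP_x(\Gamma_x/W)$, so that

$$\langle f\rangle=\sum_x\Big\langle\frac{\Gamma_x}W(f-F_x)\Big\rangle+\frac1M\sum_x\langle\rho_xF_x\rangle.$$

The modulus of the first sum is at most $(\langle1/W\rangle\mathcal E)^{1/2}$. In the second, $\langle\rho_x\rangle=1$ and $\rho_x\le M\langle\Gamma\rangle/(W-\Gamma_x)$. As $L\to\infty$ the last expression tends to $1$ by the law of large numbers. Its fourth moment stays bounded, by convexity and $\langle\Gamma^{-4}\rangle<\infty$. Hence $\|\rho_x-1\|\to0$. With Eq. (A2),

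$$\langle f\rangle=\bar F+\epsilon_L\sqrt{\mathcal E},\qquad\bar F=\frac1M\sum_x\langle F_x\rangle,$$

where $\epsilon_L\to0$ at fixed $s$, uniformly in $f$.

Let $i_{xy}=-i_{yx}$ be the electrical current with $\sum_{y\sim x}i_{xy}=1/M-\delta_{x0}$. By Fourier transformation its energy is

$$\mathcal G=\sum_{\rm bonds}i_{xy}^2=\frac1M\sum_{k\ne0}\frac1{2\sum_j(1-\cos k_j)},$$

which tends to $\mathcal G_d$. Since $F_0=0$, we have $\bar F=\sum_{x,y}i_{xy}\langle F_x\rangle$. Since $\Gamma_x\pi_{xy}$ is symmetric in $x$ and $y$, we have $\sum_{x,y}i_{xy}\langle\Gamma_x\pi_{xy}f\rangle=0$. Together these give the identity

$$K_0\bar F=-\sum_x\Big\langle\Gamma_x(f-F_x)\sum_{y\sim x}i_{xy}\pi_{xy}\Big\rangle-\sum_{x,y}i_{xy}\langle\psi(\Gamma_y)(1-P_y)F_x\rangle.$$

By Cauchy-Schwarz and Eq. (D3), the modulus of the first sum is at most $[1+o(1)](K_0\mathcal G\mathcal E)^{1/2}$. By Eq. (A1), that of the second is at most $(2z\mathcal G\langle\psi^2\rangle\mathcal E/r)^{1/2}$, which is negligible by Eq. (D2). In the macroscopic limit we thus have $\langle f\rangle^2\le[1+o(1)]\,\mathcal G_d\,\mathcal E/K_0$. Using $\|f\|^2\ge\langle f\rangle^2$ in Eq. (4) gives

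$$\hat S(\omega)\le\frac{1+o(1)}{\omega+K_0/\mathcal G_d}\qquad(\omega\ge0).\tag{D4}$$

**Lower bound.** The resistance from the origin to infinity is $\mathcal G_d$. By the Dirichlet principle [12], for each $\varepsilon>0$ there is a finitely supported profile $0\le v\le1$ with $v_0=1$ and $\sum(\nabla v)^2\le(1+\varepsilon)/\mathcal G_d$. Fix such a profile.

We now run the adsorption with the clocks $T_x$ of Appendix A. Mark a site if $T_x\le t_0=e^{-s^2/8}$. This has probability

$$c\le\Pr(\Gamma>e^{s^2/16})+e^{-s^2/16}\to0.$$

Inspect all marked sites in order of increasing $T_x$, and accept those with no accepted neighbor. Let $\Psi$ be the right side of Eq. (B2) for the accepted set, and let $\Psi^x$ be the same quantity with $T_x$ replaced by $0$. Let $f$ and $f^x$ be their averages over the variables $\zeta$. Then $0\le f\le1$ and $\langle f\rangle\to1$.

The function $f^x$ does not depend on the labels in $N_x$, and $f^0=0$. Therefore $\langle F_x(1-Q_x)F_x\rangle\le\|F_x-f^x\|^2$, and Eq. (3) gives

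$$\mathcal E_x(f)\le\langle\Gamma_x(f-f^x)^2\rangle\tag{D5}$$

for every $x$. Define a remainder $X_x$, with $|X_x|\le z+1$, by

$$\Psi-\Psi^x=\sum_{y\sim x}(v_x-v_y)\,\mathbf 1(T_y<T_x)+X_x.$$

It vanishes if $x$ is marked and earlier than all its neighbors. With the weight $\Gamma_x$, the event that $x$ is unmarked has measure $\langle\Gamma e^{-\Gamma t_0}\rangle\le1/t_0=o(K_0)$. The event $T_y<T_x$ has measure $K_0$ for each neighbor $y$.

Suppose that $T_y<T_x\le t_0$ and that no third site of $N_x\cup N_y\cup\operatorname{supp}v$ is marked. Then $\Psi=1-v_y$ and $\Psi^x=1-v_x$, so again $X_x=0$. Thus $\langle\Gamma_xX_x^2\rangle=O(1/t_0+cK_0)$ for each $x$.

If $x$ is at graph distance $n+1\ge2$ from $\operatorname{supp}v$, then $X_x\ne0$ also requires $C_x$ to meet $\operatorname{supp}v$. By Eq. (B4),

$$\langle\Gamma_xX_x^2\rangle\le(1/t_0+zK_0)\,z(zc)^n.$$

Summing over $x$ gives $\sum_x\langle\Gamma_xX_x^2\rangle=o(K_0)$, uniformly in $L$.

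The average of $\mathbf 1(T_y<T_x)$ over the $\zeta$ is $\pi_{xy}$. Equations (D3) and (D5), with the Jensen and triangle inequalities, now give

$$\mathcal E(f)\le[1+o(1)](1+\varepsilon)K_0/\mathcal G_d.$$

Inserting $f$ in Eq. (4) and letting $\varepsilon\to0$ shows that Eq. (D4) is an asymptotic equality.

At $\omega=0$ we obtain $\tau_\alpha=[1+o(1)]\,\mathcal G_d/K_0$. With Eq. (D1) this is the first part of Eq. (11). For $\omega=y/\tau_\alpha$ we obtain $\hat S(\omega)/\tau_\alpha\to1/(1+y)$. The continuity theorem for Laplace transforms gives the second part.
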